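\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Hered}{Hered}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\re}{Re}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}

\begin{document}
\title[Extreme rays and magic functions]{Extreme rays and magic functions of the symmetrised bidisc: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46A55, 32M05, 32F45, 47A25}
\keywords{Symmetrised bidisc, hereditary cone, extreme ray, automorphism}

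\begin{abstract}
Agler and Young found the extreme rays of the hereditary cone of the symmetrised bidisc $G$, and with them its magic functions. We give a short self-contained proof of their theorem which needs neither an integral representation nor the theory of complex geodesics. The automorphisms and the Carath\'eodory distance of $G$ follow quickly.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

The \emph{hereditary cone} of a domain consists of the operator inequalities that follow from von Neumann's inequality on that domain. An analytic function $F$ is \emph{magic} if the inequality $1-F(T)^*F(T)\ge0$ spans an extreme ray of the cone (Definition \ref{cone}). These notions are due to J.~Agler and N.~J.~Young \cite{AY08}, whose main theorem concerns the symmetrised bidisc
\[
G=\{(z+w,zw):|z|<1,\ |w|<1\}
\]
and the functions
\[
\Phi_\om(s,p)=\frac{2\om p-s}{2-\om s},\qquad |\om|=1.
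\]
It says that the extreme rays of the hereditary cone of $G$ are exactly those spanned by the conjugates $f^*(1-\Phi_\om^*\Phi_\om)f$. From it they obtain the magic functions and the automorphisms of $G$. Our purpose is to prove the theorem more simply.

The original proof, which is the only one we know of, imports from \cite{AY99} a representation of the members of the cone as integrals against a spectral measure. It then establishes convergence and a Cauchy--Schwarz inequality for these integrals, and localises them at a point in the support of an auxiliary measure. For the converse it restricts to complex geodesics of $G$. Later representation theorems \cite{AY17,BS} treat the functions $1-F^*F$; they rest on the model theory of the bidisc and of $\Gamma$-contractions respectively.

We use only finite sums and their limits. A two-point inequality (Corollary \ref{two}) shows that the proposed rays are extreme, and it also supplies the compactness needed to show that there are no others. That finite sums are dense in the cone is known, but we prove it, since it contains part of the difficulty. For this step we combine Agler's separation argument \cite{Ag90} with the fundamental operator of T.~Bhattacharyya, S.~Pal and S.~Shyam Roy \cite{BPS} and the Toeplitz model of \cite{AY03}, used much as by S.~Pal and O.~Shalit \cite{PS}. No theorem about $G$ is assumed, nor is And\^o's theorem.

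Section \ref{hercone} contains the definitions, and Section \ref{extreme} the theorem and its proof. In Section \ref{auts} we deduce the automorphisms of $G$. They were also found by M.~Jarnicki and P.~Pflug \cite{JP}, from theorems of Cartan and Kaup, and by A.~Edigarian and W.~Zwonek \cite{Ed,EZ}, whose argument we shorten as well. Section \ref{cara} gives the Carath\'eodory distance.

We write $\D$ for the open unit disc, $\T$ for its boundary and $s,p$ for the co-ordinate functions on $\C^2$. We put $\pi(z,w)=(z+w,zw)$ and
\[
\Gamma_r=\{\pi(z,w):|z|\le r,\ |w|\le r\},\qquad \Gamma=\Gamma_1 .
\]
The space $\Hol G$ of analytic functions on $G$, like the space of hereditary functions below, carries the topology of locally uniform convergence.

\section{Hereditary functions and the hereditary cone}\label{hercone}

A \emph{hereditary function} is a function $h(\la,\mu)$ on $G\times G$ that is analytic in $(\la,\bar\mu)$; in \cite{AY08} it is written $h(\la,\bar\mu)$. Let $h^*(\la,\mu)=\overline{h(\mu,\la)}$. We regard $f\in\Hol G$ as a hereditary function of $\la$ alone, so that $(g^*f)(\la,\mu)=\overline{g(\mu)}f(\la)$.

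Two elementary facts will be used. First, a hereditary function that vanishes on the diagonal $\la=\mu$ is zero, as its Taylor coefficients show. Second, polynomials in $s,p,s^*,p^*$ are dense in the hereditary functions, and polynomials in $s,p$ are dense in $\Hol G$. To see this, expand $h\circ(\pi\times\pi)$ in homogeneous polynomials. Each is symmetric in both pairs of variables, and so the expansion descends to a series of polynomials that converges uniformly on $\Gamma_r\times\Gamma_r$ for $r<1$.

Let $T$ be a commuting pair of Hilbert space operators with Taylor spectrum $\sigma(T)\subset G$. The \emph{hereditary calculus} $h\mapsto h(T)$ is the continuous linear map such that $(g^*f)(T)=g(T)^*f(T)$, where $f(T)$ and $g(T)$ are given by the analytic functional calculus. One calls $G$ a \emph{spectral domain} for $T$ if, in addition, $\|f(T)\|\le\sup_G|f|$ for all bounded $f\in\Hol G$.

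\begin{definition}\label{cone}
The \emph{hereditary cone} $\Hered G$ consists of the hereditary functions $h$ with $h(T)\ge0$ for every $T$ that has $G$ as a spectral domain. A non-zero $h\in\Hered G$ \emph{lies on an extreme ray} if, whenever $h=g_1+g_2$ with $g_1,g_2\in\Hered G$, the function $g_1$ is a real multiple of $h$. We call $F\in\Hol G$ \emph{magic} if $1-F^*F$ lies on an extreme ray.
\end{definition}

Clearly $\Hered G$ is a closed convex cone, and
\begin{equation}\label{easy}
f^*(1-F^*F)f\in\Hered G\qquad\text{if } f,F\in\Hol G\text{ and }|F|\le1.
\end{equation}
Scalar pairs $T$ show that every $h\in\Hered G$ is non-negative on the diagonal, whence $h=h^*$.

A hereditary function $K$ is \emph{positive semi-definite} if all the matrices $[K(\la_i,\la_j)]$ are so. Expansion in an orthonormal basis of its reproducing kernel space gives the following classical fact \cite{Ar}, valid on any domain.

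\begin{proposition}\label{aron}
A positive semi-definite hereditary function is a locally uniformly convergent sum $\sum_n f_n^*f_n$ with each $f_n$ analytic.
\end{proposition}

Finally, for $\om\in\T$, put
\[
k_\om=1-\Phi_\om^*\Phi_\om,\qquad a=1-p^*p,\qquad b=s-s^*p,\qquad \nu_\om=2a-\om b-\bar\om b^*.
\]
On multiplying out we find that
\begin{gather}
(2-\om s)^*k_\om(2-\om s)=2\nu_\om, \label{knu}\\
sa=b+pb^*, \label{sab}
\end{gather}
and, for $\la=\pi(z,w)\in G$,
\begin{equation}\label{pos}
\nu_\om(\la,\la)=|1-\om z|^2(1-|w|^2)+|1-\om w|^2(1-|z|^2)>0.
\end{equation}
Thus $|\Phi_\om|<1$ on $G$, and $k_\om$ has no zeros on $G\times G$.

\section{The extreme rays of $\Hered G$}\label{extreme}

\begin{theorem}[{\cite[Theorem 3.1]{AY08}}]\label{main}
The functions that lie on extreme rays of $\Hered G$ are precisely the functions
\[
f^*(1-\Phi_\om^*\Phi_\om)f,\qquad \om\in\T,\quad f\in\Hol G\setminus\{0\}.
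\]
\end{theorem}

Call a function $f^*k_\om f$, with $f\in\Hol G$, \emph{elementary with parameter $\om$}. We begin with the density statement, which appears as \cite[Corollary 3.3]{AY08}.

\begin{proposition}\label{dense}
Finite sums of elementary functions are dense in $\Hered G$.
\end{proposition}

\begin{proof}
These sums belong to $\Hered G$ by \eqref{easy}. Let $L$ be a continuous real-linear functional on the real space $\{g:g=g^*\}$ that is non-negative on elementary functions, and let $h\in\Hered G$. By the Hahn--Banach theorem it is enough to prove that $L(h)\ge0$. Extend $L$ complex-linearly to all hereditary functions, so that $L(g^*)=\overline{L(g)}$.

We first represent $L$ by a pair of operators. By \eqref{knu}, $L(f^*\nu_\om f)\ge0$ for all $\om\in\T$, which means that
\[
|L(f^*bf)|\le L(f^*af),\qquad f\in\Hol G.
\]
Let $E$ be the Hilbert space obtained from $\Hol G$ with the semi-inner product $\langle f,g\rangle=L(g^*af)$. By polarisation there is a bounded operator $A$ on $E$ with $\langle Af,g\rangle=L(g^*bf)$, and $|\langle Ax,x\rangle|\le\|x\|^2$ for $x\in E$. Identity \eqref{sab} says that
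\[
sf=Af+A^*(pf)\quad\text{in } E.
\]
On $\ell^2(E)$ let $P$ be the backward shift, let $A$ act co-ordinatewise, and put $S=A+A^*P$. Then $T=(S,P)$ is a commuting pair. The map $Vf=(f,pf,p^2f,\dots)$ satisfies
\[
\langle Vf,Vg\rangle=L(g^*f),\qquad V(sf)=SVf,\qquad V(pf)=PVf,
\]
the first because $\sum_{n\ge0}(p^*p)^na=1$ locally uniformly. Hence
\begin{equation}\label{rep}
L(g)=\langle g(T)V1,V1\rangle\quad\text{for every polynomial $g$ in $s,p,s^*,p^*$.}
\end{equation}

Next let $f$ be a polynomial in $s,p$. When $\ell^2(E)$ is identified with $H^2(E)$, $f(T)$ is the Toeplitz operator with symbol $f(A+\bar zA^*,\bar z)$, $z\in\T$. Writing $\bar z=\zeta^2$, we have
\[
(A+\bar zA^*,\bar z)=(\zeta H,\zeta^2),\qquad H=\bar\zeta A+\zeta A^*.
\]
Here $H$ is self-adjoint with spectrum in $[-2,2]$, and
$(2\zeta\cos\theta,\zeta^2)=\pi(\zeta e^{i\theta},\zeta e^{-i\theta})\in\Gamma$
for all real $\theta$. The symbol is therefore bounded by $\max_\Gamma|f|$, and so
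\begin{equation}\label{vN}
\|f(T)\|\le\max_\Gamma|f|.
\end{equation}
If $\pi(z,w)\in\sigma(T)$, then \eqref{vN} and the spectral mapping theorem give $|zw|\le1$ and $|z^n+w^n|\le2$ for all $n$. This forces $|z|,|w|\le1$, so that $\sigma(T)\subset\Gamma$.

For $0<r<1$ the pair $T_r=(rS,r^2P)$ thus has spectrum in $\Gamma_r\subset G$. It satisfies $\|f(T_r)\|\le\max_{\Gamma_r}|f|$ for polynomials $f$, hence for all $f\in\Hol G$, and so it has $G$ as a spectral domain. Let $h_r$ be obtained from $h$ by the substitution $(s,p)\mapsto(rs,r^2p)$ in both variables. By \eqref{rep} and polynomial approximation,
\[
L(h_r)=\langle h(T_r)V1,V1\rangle\ge0 .
\]
Now let $r\to1$.
\end{proof}

Define positive continuous functions on $G\times G$ by
\[
M_\om(\la,\mu)=\frac{|k_\om(\la,\mu)|}{\sqrt{k_\om(\la,\la)k_\om(\mu,\mu)}},\qquad M=\max_{\om\in\T}M_\om .
\]
The quotient is unchanged if $k_\om$ is replaced by $f^*k_\om f$ with $f(\la)f(\mu)\ne0$, and in particular if it is replaced by $\nu_\om$.

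\begin{corollary}\label{two}
For $g\in\Hered G$ and $\la,\mu\in G$,
\[
|g(\la,\mu)|\le M(\la,\mu)\sqrt{g(\la,\la)g(\mu,\mu)}.
\]
\end{corollary}

\begin{proof}
The inequality holds for elementary functions. It passes to finite sums by the Cauchy--Schwarz inequality, and then to limits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Sufficiency.} Let $h=f^*k_\om f=g_1+g_2$, where $f\neq0$ and $g_1,g_2\in\Hered G$. For $\la$ in the dense set $U=\{\la\in G:f(\la)\ne0\}$ consider the unit vector
\[
e(\la)=\frac{\bigl(\sqrt{g_1(\la,\la)},\ \sqrt{g_2(\la,\la)}\bigr)}{\sqrt{h(\la,\la)}}\in\R^2 .
\]
It suffices to show that $e$ is constant, for then $g_1$ agrees with a multiple of $h$ on the diagonal, and hence everywhere. Corollary \ref{two}, applied to $g_1$ and $g_2$, gives $M_\om(\la,\mu)\le M(\la,\mu)\langle e(\la),e(\mu)\rangle$. That is,
\begin{equation}\label{ed}
\|e(\la)-e(\mu)\|\le d(\la,\mu),\qquad\text{where } d=\sqrt{2-2M_\om/M}.
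\end{equation}
The function $d$ is continuous on the whole of $G\times G$, and it vanishes at $(\la,\mu)$ if $M_\eta(\la,\mu)$ is independent of $\eta\in\T$. This happens in the following two cases.

(i) \emph{Both points are royal}, that is, of the form $(2z,z^2)$. Indeed, $\Phi_\eta(2z,z^2)=-z$ for all $\eta$.

(ii) \emph{The function $\beta(\la)=b(\la,\la)/a(\la,\la)$ takes the same value $\beta$ at both points.} Indeed, $s=\beta+\bar\beta p$ at both points by \eqref{sab}, so on $\{\la,\mu\}^2$ we have $b=\beta a$ and $\nu_\eta=2(1-\re\eta\beta)a$.

By \eqref{pos}, $|\beta|<1$ on $G$, while $\beta(2z,z^2)=2z/(1+|z|^2)$ takes every value in $\D$. Given $\la,\mu\in U$, we can therefore choose royal points $\la',\mu'\in G$ with $\beta(\la')=\beta(\la)$ and $\beta(\mu')=\beta(\mu)$. By \eqref{ed},
\[
\|e(\la)-e(\mu)\|\le d(\la,x)+d(x,y)+d(y,\mu),\qquad x,y\in U.
\]
The right side tends to zero as $x\to\la'$ and $y\to\mu'$. Thus $e$ is constant.

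\smallskip
\emph{Necessity.} Let $h$ lie on an extreme ray. We claim that $h/k_\om$ is positive semi-definite for some $\om\in\T$. If not, then for each $\om$ there are finitely many points $\la_i\in G$ and a matrix $[\gamma_{ij}]\ge0$ such that the functional
\[
L_\om(g)=\sum_{i,j}\gamma_{ij}\,\frac{g(\la_i,\la_j)}{k_\om(\la_i,\la_j)}
\]
is negative at $h$. Adding a small multiple of the identity, we may take $[\gamma_{ij}]$ to be positive definite. The Hermitian matrix $[\gamma_{ij}\,(k_\eta/k_\om)(\la_i,\la_j)]$ is then positive definite for all $\eta$ in an open arc $J_\om$ about $\om$. Consequently $L_\om\ge0$ on the elementary functions with parameter in $J_\om$. Choose a finite set $W\subset\T$ such that the arcs $J_\om$, $\om\in W$, cover $\T$.

By Proposition \ref{dense}, $h=\lim h_n$, where each $h_n$ is a finite sum of elementary functions. Group the terms to obtain $h_n=\sum_{\om\in W}h_{n,\om}$, where the terms of $h_{n,\om}$ have parameters in $J_\om$. On the diagonal $h_{n,\om}\le h_n$, so the $h_{n,\om}$ are locally uniformly bounded by Corollary \ref{two}. By Montel's theorem we may pass to the limit along a subsequence, and obtain
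\[
h=\sum_{\om\in W}g_\om,\qquad g_\om\in\Hered G,\qquad L_\om(g_\om)\ge0 .
\]
As $h$ is extreme, $g_\om=t_\om h$ for real numbers $t_\om$ with sum $1$. Some $t_\om$ is positive, and then $L_\om(h)\ge0$. This contradiction proves the claim.

By Proposition \ref{aron}, $h=\sum_nf_n^*k_\om f_n$, where we may suppose that $f_1\ne0$. The first term and the sum of the rest both belong to $\Hered G$. Hence $h$ is a positive multiple of $f_1^*k_\om f_1$.
\end{proof}

\noindent\textbf{Remark.} The covering argument is modelled on the usual proof of Milman's converse to the Krein--Milman theorem \cite[V.8.5]{DS}. The idea of linking the level sets of $\beta$ through the royal points comes from \cite{AY08}. There constants are compared at the royal points themselves, a step which needs a supplement when $f$ vanishes at all of them, as $s^2-4p$ does. The proof above covers this case because $d$ does not depend on $f$.

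\begin{corollary}\label{magic}
A function is magic on $G$ if and only if it equals $m\circ\Phi_\om$ for some $m\in\Aut\D$ and $\om\in\T$. If $F$ is magic and $\al\in\Aut G$, then $F\circ\al$ is magic.
\end{corollary}

\begin{proof}
A magic function maps $G$ into $\D$, by the maximum principle. For analytic $F:G\to\D$ and $m\in\Aut\D$ with $m(c)=0$,
\[
1-(m\circ F)^*(m\circ F)=u^*(1-F^*F)u,\qquad u=\frac{\sqrt{1-|c|^2}}{1-\bar cF}.
\]
By Theorem \ref{main}, then, $m\circ F$ is magic whenever $F$ is, and every $m\circ\Phi_\om$ is magic. For the converse we may assume that $F(0)=0$ and $1-F^*F=f^*k_\om f$. Putting $\mu=0$ shows that $f$ is a unimodular constant. Thus $F^*F=\Phi_\om^*\Phi_\om$, and $F$ is a unimodular multiple of $\Phi_\om$.

By \eqref{easy} and Proposition \ref{dense}, the linear map $h\mapsto h\circ(\al\times\al)$ and its inverse both send $\Hered G$ into itself. They therefore permute its extreme rays.
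\end{proof}

\section{Automorphisms of $G$}\label{auts}

The formula $\tau(m)(\pi(z,w))=\pi(m(z),m(w))$ defines an injective homomorphism $\tau:\Aut\D\to\Aut G$.

\begin{theorem}[{\cite[Theorem 4.1]{AY08}, \cite{JP}}]\label{aut}
Every automorphism of $G$ is $\tau(m)$ for some $m\in\Aut\D$. Thus $\tau$ is an isomorphism.
\end{theorem}

In \cite{AY08} this is derived from Corollary \ref{magic} together with a classification of the pairs of points for which every $\Phi_\om$ is a Carath\'eodory extremal. One differentiation suffices instead.

\begin{proof}
Let $\al=(S,P)\in\Aut G$. Any two points of $\D$ can be moved by $\Aut\D$ to a pair $z,-z$, so after composing with some $\tau(m)$ we have $\al(0)=(0,q)$. By Corollary \ref{magic}, for each $\om\in\T$ there are $m_\om\in\Aut\D$ and $\zeta_\om\in\T$ with $\Phi_\om\circ\al=m_\om\circ\Phi_{\zeta_\om}$. Since $m_\om(0)=\om q$, the number $\kappa_\om=m_\om'(0)$ has modulus $1-|q|^2$. Differentiation at the origin gives
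\[
\kappa_\om=(1-\om^2q)S_s-2\om P_s,\qquad
-2\kappa_\om\zeta_\om=(1-\om^2q)S_p-2\om P_p,
\]
where the partial derivatives are taken at $0$. The right sides are polynomials in $\om$ of constant modulus on $\T$, hence are monomials. As $\al'(0)$ is invertible, it follows that $q=0$ and that either $P_s=S_p=0$ or $S_s=P_p=0$. So $m_\om(z)=\kappa_\om z$, and there are constants $\kappa,\gamma\in\T$ such that, in the respective cases,
\[
\Phi_\om(S,P)=\kappa\,\Phi_{\gamma\om}(s,p)
\qquad\text{or}\qquad
\Phi_\om(S,P)=\kappa\om\,\Phi_{\gamma/\om}(s,p).
\]
Fix a point in the dense set where $sS\ne0$, and read these as identities between rational functions of $\om$. We have $\Phi_0=-s/2$ and $\Phi_\infty=-2p/s$. At $\om=0$ the second identity gives $S=0$, which is impossible. At $\om=0$ and $\om=\infty$ the first gives $S=\kappa s$ and $P=\kappa^2p$. Hence $\al=\tau(z\mapsto\kappa z)$.
\end{proof}

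A reader who wants only Theorem \ref{aut} may prefer the next proof, which uses nothing from Sections \ref{hercone} and \ref{extreme}. Its first half is the Remmert--Stein argument of \cite{Ed} and \cite[Proposition 7]{EZ}. The factorisation \eqref{Q} lets us omit the second-order identities and the removal of singularities used in \cite{EZ}.

\begin{proof}[Second proof]
For an analytic map $\psi=(S,P)$ of one variable put $Q[\psi]=P'^2-SS'P'+PS'^2$. If $\psi=\pi(u,v)$ with $u,v$ analytic, then
\begin{equation}\label{Q}
Q[\psi]=-(u-v)^2u'v'.
\end{equation}
Any analytic $\psi:\D\to\partial G$ has this form on some small disc, by the quadratic formula. There $\max(|u|,|v|)=1$, so $u$ or $v$ is constant. Hence $Q[\psi]=0$ on $\D$.

Let $\al\in\Aut G$, and put $(S,P)=\al\circ\pi$ and $\psi_w=\al\circ\pi(\cdot,w)$. The map $\al\circ\pi:\D^2\to G$ is proper. So if $|w_n|\to1$, Montel's theorem gives a subsequence of $\psi_{w_n}$ converging to a map into $\partial G$. Thus $Q[\psi_w](z)\to0$ as $|w|\to1$, for each $z$, and $Q[\psi_w]=0$ for all $w$ by the maximum principle.

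Take a small bidisc in $\D^2$ on which $(S,P)=\pi(u,v)$, with $u,v$ analytic, $u\ne v$ and $u_zv_w-u_wv_z\ne0$. By \eqref{Q}, $u_zv_z=0$, and by symmetry $u_wv_w=0$. After interchanging $u$ and $v$ if necessary, we have $u=u(z)$ and $v=v(w)$. Then $S_{zw}=0$ throughout $\D^2$, and since $S$ is symmetric, $S=m(z)+m(w)$ for a non-constant analytic $m$ on $\D$. It follows that $u=m+c$ and $v=m-c$ for a constant $c$, and so $P=(m(z)+c)(m(w)-c)$ on $\D^2$. The symmetry of $P$ gives $c=0$. Therefore $\al(\pi(z,w))=\pi(m(z),m(w))$ and $m(\D)\subset\D$. The same argument for $\al^{-1}$ provides an inverse of $m$.
\end{proof}

\section{The Carath\'eodory distance on $G$}\label{cara}

Let $\rho$ be the pseudohyperbolic distance on $\D$, and let $C_G(\la,\mu)$ be the supremum of $\rho(F(\la),F(\mu))$ over analytic $F:G\to\D$. The formula of \cite{AY04} and \cite[Corollary 5.2]{AY08} is a special case of the two-point inequality.

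\begin{corollary}
For all $\la,\mu\in G$,
\[
C_G(\la,\mu)=\max_{\om\in\T}\rho(\Phi_\om(\la),\Phi_\om(\mu)).
\]
\end{corollary}

\begin{proof}
For analytic $F:G\to\D$, apply Corollary \ref{two} to $g=1-F^*F$. It gives
\[
1-\rho(F(\la),F(\mu))^2=\frac{g(\la,\la)g(\mu,\mu)}{|g(\la,\mu)|^2}\ge\frac1{M(\la,\mu)^2}.
\]
Equality holds for $F=\Phi_\om$ when $\om$ maximises $M_\om(\la,\mu)$.
\end{proof}

\end{document}
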